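\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H_0^1}

\begin{document}
\begin{center}
{\Large\bf Chemotactic systems with conflict: a short proof of the functional
inequality and of the existence of steady states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In two dimensions, a self-attracting population of cells collapses when its mass is
too large. Wolansky showed that a second population, which pursues the first while
the first avoids it, can sustain steady states beyond the critical mass. His proof
rests on a lower bound for a free energy, obtained for radial densities in a disk by
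repeated truncation and rescaling.

We obtain this bound from a convex combination of two classical inequalities, Gibbs'
inequality and the dual form of the Moser--Trudinger inequality. No symmetry is
needed. The direct method then gives Wolansky's existence theorem, in any smooth
bounded planar domain and under a weaker condition on the masses. The argument covers
exactly those masses for which the free energy is bounded from below.
\end{abstract}

\section{Introduction}
We consider, in a bounded domain $\Omega\subset\R^2$, the Liouville system
\begin{equation}\label{sys}
\Delta u+M_1\frac{e^{\alpha u-\beta w}}{\int_\Omega e^{\alpha u-\beta w}}=0,\qquad
\Delta w+M_2\frac{e^{\beta u-\gamma w}}{\int_\Omega e^{\beta u-\gamma w}}=0,\qquad
u=w=0\ \text{ on }\partial\Omega,
\end{equation}
where $\alpha,M_1>0$ and $\beta,\gamma,M_2\ge0$. Its solutions are the steady states
of a Keller--Segel model for two populations, of masses $M_1$ and $M_2$, which produce
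the chemicals $u$ and $w$. The first population moves towards its own chemical and
away from the other one. The second moves away from its own chemical and towards that
of the first. These opposite responses to one another constitute the \emph{conflict}.

\subsection{The conflict free case}
When the exponents are $\sum_j a_{ij}u_j$ with a symmetric matrix of non-negative
entries, Chipot, Shafrir and Wolansky \cite{CSW} proved solvability provided that
$8\pi\sum_{i\in J}M_i>\sum_{i,j\in J}a_{ij}M_iM_j$ for every non-empty set $J$ of
populations. See \cite{W02} for the associated chemotaxis model. This condition asks
each population to be subcritical on its own, which for the first population
in \eqref{sys} would mean $M_1<8\pi/\alpha$.

\subsection{The case of conflict}
Wolansky \cite{W} found that conflict allows larger values of $M_1$. Following him,
put
\[
\Lambda(s,m):=2(s-m)-\frac{\alpha s^2-2\beta sm+\gamma m^2}{4\pi}.
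\]
For $\beta>\alpha/2$ and $\gamma>0$ let
$M^*:=\frac{4\pi}{\gamma}\bigl(\frac{2\beta}{\alpha}-1\bigr)$, and let
$\underline M$ be the larger zero of $\Lambda(\cdot,M^*)$. For $\gamma=0$ let
$\underline M:=\infty$.

\begin{theorem}\label{T1}
Assume that
\begin{equation}\label{cond}
\Lambda(M_1,m)>0\quad\text{for some }\ 0\le m\le\min\{M_1,M_2\}.
\end{equation}
Then \eqref{sys} has a solution, which can be chosen radial if $\Omega$ is a disk.
Condition \eqref{cond} holds whenever $M_1<8\pi/\alpha$. If $\beta>\alpha/2$, it also
holds in each of the following cases:
\begin{description}
\item{i)} $\Lambda(M_1,M_2)>0$ and $M_1<\underline M$;
\item{ii)} $(M_1,M_2')$ satisfies (i) for some $0\le M_2'<M_2$.
\end{description}
\end{theorem}

This contains the main theorem of \cite{W} (Theorem 1 there), which gives a solution
for $M_1<8\pi/\alpha$, and a radial solution in a disk in cases (i) and (ii).

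The hard part of \cite{W} is a lower bound for the free energy. It is proved there by
contradiction. Mass is removed from a radial blow-down sequence in small steps, the
sequence is rescaled after each step, and the change in $w$ is controlled through the
asymptotics of a nonlinear ODE. We replace all this by one observation. By
\cite[Lemma 4.1]{W}, the free energy minimized over $w$ is a supremum over the density
of the second population, so any trial density bounds it from below. We let a part of
that population, of mass $m$, \emph{have the same shape as the first population}, and
we spread the rest uniformly. This uses up a fraction $m/M_1$ of the entropy of the
first population and leaves a problem for a single density. The lemma just quoted is
only our motivation: no result of \cite{W} is used in the proofs.

The free energy, the polynomial $\Lambda$ and the plan of finding steady states by
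minimization are taken from \cite{W}. The duality recalled in Section \ref{review} is
classical \cite{B,CL}. A family of inequalities joining the logarithmic
Hardy--Littlewood--Sobolev (HLS) inequality to Jensen's inequality appears in
\cite{DL}, for one density in an external potential. Proportional densities are
familiar as an exact ansatz for Liouville systems with special masses (see, for
example, \cite{PZ}), whereas here they serve only for comparison.

\begin{remark}
It is asked in \cite[Remark 1.1]{W} whether the conditions found there are optimal.
In general they are not. If $\gamma>0$ and $\alpha+\gamma<2\beta$, then
$\underline M<\infty$, while \eqref{cond} holds with $m=M_1$ for all $M_2\ge M_1>0$.
We do not claim that \eqref{cond} is necessary for solvability.
\end{remark}

\subsection{Structure of the paper}
Section \ref{review} recalls the classical inequalities, and Section \ref{steady}
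carries out the direct method. In Section \ref{main} we state the functional
inequality (Theorem \ref{T2}) and deduce Theorem \ref{T1}. We also state a converse
(Theorem \ref{T3}), which is not needed for Theorem \ref{T1}. Theorems \ref{T2} and
\ref{T3} are proved in Section \ref{proofs}.

\subsection{Notations and standing assumptions}
\begin{enumerate}
\item The boundary of $\Omega$ is of class $C^2$, and all integrals are over $\Omega$.
\item On $\HH=\HH(\Omega)$ we use $\langle u,v\rangle:=\int\nabla u\cdot\nabla v$ and
$\|v\|^2:=\langle v,v\rangle$.
\item $L(v):=\ln\int e^v$ and $P(v):=e^v/\int e^v$.
\item $S(\rho):=\int\rho\ln(\rho/M_1)$ and
$\Gamma:=\{\rho\in\mathbb L^1:\ \rho\ge0,\ \int\rho=M_1,\ S(\rho)<\infty\}$.
\item If $v\mapsto\int fv$ is a bounded functional on $\HH$, then
$Gf=(-\Delta)^{-1}f\in\HH$ is defined by $\langle Gf,v\rangle=\int fv$. The function
$G1$ is bounded, by the maximum principle.
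\item Constants $C$ depend only on $\Omega,\alpha,\beta,\gamma,M_1,M_2$.
\end{enumerate}

\section{Review of the classical inequalities and the free energy}\label{review}
Apart from textbook analysis, we use only the Moser--Trudinger inequality \cite{M}:
\begin{equation}\label{MT}
L(v)\le\frac{1}{16\pi}\|v\|^2+C,\qquad v\in\HH .
\end{equation}
It shows that $e^{|v|}$ stays bounded in each $\mathbb L^p$, $p<\infty$, when $v$
stays bounded in $\HH$. Hence $M_1P(v)\in\Gamma$, and the derivative of $L$ at $v$ in
a direction $\phi\in\HH$ is $\int P(v)\phi$. Moreover, $L(v_n)\to L(v)$ whenever
$v_n\rightharpoonup v$ in $\HH$, by Rellich's theorem and the bound
$|e^a-e^b|\le|a-b|(e^a+e^b)$.

For $a\ge0$ and $b>0$ we have $a\ln(a/b)\ge a-b$, with equality only if $a=b$. Taking
$a=\rho$, $b=M_1P(v)$ and integrating gives Gibbs' inequality
\begin{equation}\label{gibbs}
S(\rho)+M_1L(v)\ge\int\rho v,\qquad \rho\in\Gamma,\ v\in\HH,
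\end{equation}
with equality if and only if $\rho=M_1P(v)$. Applied first to $|v|$, it shows,
together with \eqref{MT}, that $\rho v$ is integrable and that $G\rho$ is well
defined. Now put $u=G\rho$ and $v=8\pi u/M_1$ in \eqref{gibbs}. By \eqref{MT} we get
the logarithmic HLS inequality
\begin{equation}\label{HLS}
S(\rho)\ge\frac{4\pi}{M_1}\|u\|^2-C .
\end{equation}

The free energy is the following functional on $\Gamma\times\HH$:
\begin{equation}\label{F}
F(\rho,w):=S(\rho)-\frac\alpha2\|u\|^2+\frac\gamma2\|w\|^2+M_2L(\beta u-\gamma w),
\qquad u:=G\rho .
\end{equation}
It equals $F^{M_2}-M_1\ln M_1$ in the notation of \cite{W}.

\section{Steady states}\label{steady}
\begin{proposition}\label{direct}
Suppose that $F(\rho,w)\ge c(\|G\rho\|^2+\gamma\|w\|^2)-C$ on $\Gamma\times\HH$ for
some $c>0$. Then $F$ attains its minimum and \eqref{sys} has a solution. If $\Omega$
is a disk, \eqref{sys} has a radial solution.
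\end{proposition}

\begin{proof}
\emph{The minimum is attained.} Let $(\rho_n,w_n)$ be a minimizing sequence and
$u_n:=G\rho_n$. If $\gamma=0$, then $F$ does not depend on $w$ and we take $w_n=0$. By
assumption $u_n$ and $w_n$ are bounded in $\HH$, so \eqref{F} gives $S(\rho_n)\le K$
for some $K$. In particular the $\rho_n$ are uniformly integrable. Along a
subsequence, $\rho_n\rightharpoonup\rho$ in $\mathbb L^1$, and
$u_n\rightharpoonup u$, $w_n\rightharpoonup w$ in $\HH$. By convexity and Fatou's
lemma, $S$ is weakly lower semicontinuous, so $\rho\in\Gamma$. Testing with functions
in $C_c^\infty(\Omega)$ shows that $u=G\rho$. For every $k>0$, \eqref{gibbs} gives
\[
k\langle u_n,u_n-u\rangle\le K+M_1L\bigl(k(u_n-u)\bigr)\longrightarrow K+M_1L(0).
\]
Since $k$ is arbitrary and $\langle u,u_n-u\rangle\to0$, we get $\|u_n-u\|\to0$. Thus
each term of \eqref{F} is lower semicontinuous along the sequence, and $(\rho,w)$ is a
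minimizer.

\emph{A minimizer yields a solution.} Let $z:=M_2\,GP(\beta u-\gamma w)$, so that the
derivative of $M_2L$ at $\beta u-\gamma w$ is $\langle z,\cdot\rangle$. Varying $w$ in
the direction $w-z$ gives $\gamma\|w-z\|^2=0$. Hence $\gamma w=\gamma z$, and
\[
-\Delta z=M_2P(\beta u-\gamma z).
\]
Next let $v:=\alpha u-\beta z$ and $\tilde\rho:=M_1P(v)$. Compare $\rho$ with
$\rho+\eps(\tilde\rho-\rho)\in\Gamma$ and let $\eps\downarrow0$. Using the convexity
of $S$ and differentiating the other terms of $F$, we obtain
\[
0\le S(\tilde\rho)-S(\rho)-\int(\tilde\rho-\rho)v=\int\rho v-S(\rho)-M_1L(v).
\]
So equality holds in \eqref{gibbs}, that is,
$-\Delta u=\rho=M_1P(\alpha u-\beta z)$. Therefore $(u,z)$ solves \eqref{sys}. The
right-hand sides lie in every $\mathbb L^p$, $p<\infty$, so the solution is classical
by elliptic regularity.

In a disk, minimize over radial pairs instead. Weak limits of radial functions are
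radial, and so are the two variations $w-z$ and $\tilde\rho-\rho$. The proof therefore
applies unchanged.
\end{proof}

\section{Main results}\label{main}
\begin{theorem}\label{T2}
Let $0\le m\le\min\{M_1,M_2\}$ and $t:=m/M_1$. For all $\rho\in\Gamma$ and $w\in\HH$,
with $u=G\rho$,
\begin{equation}\label{ineq}
F(\rho,w)\ge\frac{2\pi}{M_1^2}\,\Lambda(M_1,m)\,\|u\|^2+\frac\gamma4\|w-tu\|^2-C .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
$F$ is bounded from below on $\Gamma\times\HH$ if and only if $\Lambda(M_1,m)\ge0$ for
some $0\le m\le\min\{M_1,M_2\}$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{T1} from Theorem \ref{T2}]
Under \eqref{cond}, inequality \eqref{ineq} gives the hypothesis of Proposition
\ref{direct}, because $\|w\|\le\|w-tu\|+\|u\|$. It remains to check \eqref{cond} in
the listed cases.

If $M_1<8\pi/\alpha$, take $m=0$. Condition \eqref{cond} persists when $M_2$
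increases, so (ii) follows from (i). Assume then (i), with $\beta>\alpha/2$ and
$M_1\ge8\pi/\alpha$.
\begin{description}
\item{a)} If $\alpha+\gamma<2\beta$, then
$\Lambda(M_1,M_1)=(2\beta-\alpha-\gamma)M_1^2/(4\pi)>0$. Take $m=\min\{M_1,M_2\}$.
\item{b)} If $\alpha+\gamma\ge2\beta$, then $\gamma>0$ and
$0<M^*\le4\pi/\alpha<M_1$. The concave quadratic $\Lambda(\cdot,M^*)$ takes the value
$\gamma (M^*)^2/(4\pi)>0$ at $8\pi/\alpha$, so it is positive on
$[8\pi/\alpha,\underline M)$. Hence $\Lambda(M_1,M^*)>0$. Take
$m=\min\{M^*,M_2\}$.\qedhere
\end{description}
\end{proof}

\begin{remark}
The functional inequality \cite[Theorem 3]{W} also follows, now without radial
symmetry. For $M_1\le8\pi/\alpha$ take $m=0$ in \eqref{ineq}. For larger $M_1$ the
hypothesis there is that some $M_2'\le M_2$ satisfies $\Lambda(M_1,M_2')>0$ and
$\gamma M_2'<4\pi(2\beta/\alpha-1)$. Then $m=\min\{M_1,M_2'\}$ works in both cases
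above, since in case (b) we have $M_2'<M^*<M_1$.
\end{remark}

\section{Proofs}\label{proofs}
\begin{proof}[Proof of Theorem \ref{T2}]
Let $v:=\beta u-\gamma w$. Since $0\le t\le1$, we may add $t$ times \eqref{gibbs} to
$1-t$ times \eqref{HLS}:
\[
S(\rho)+mL(v)\ge t\langle u,\beta u-\gamma w\rangle+\frac{4\pi(1-t)}{M_1}\|u\|^2-C .
\]
Insert this in \eqref{F} and complete the square in $w$:
\[
F(\rho,w)\ge
\Bigl[\frac{4\pi(1-t)}{M_1}-\frac{\alpha-2\beta t+\gamma t^2}{2}\Bigr]\|u\|^2
+\frac\gamma2\|w-tu\|^2+(M_2-m)L(v)-C .
\]
The bracket equals $2\pi\Lambda(M_1,m)/M_1^2$. To bound the term $(M_2-m)L(v)$, write
$v=(\beta-\gamma t)u-\gamma(w-tu)$ and note that $|\int u|=|\int\rho\,G1|\le C$. The
inequalities of Jensen and Poincar\'e give
\[
L(v)\ge\ln|\Omega|+\frac1{|\Omega|}\int v\ge-C-C\gamma\|w-tu\| .
\]
As $M_2-m\ge0$, it follows that $(M_2-m)L(v)\ge-\frac\gamma4\|w-tu\|^2-C$. This
proves \eqref{ineq}.
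\end{proof}

The proof of Theorem \ref{T1} is now complete. For Theorem \ref{T3} we adapt the
concentration argument of \cite[Theorem 2]{W}, allowing only a part of each mass to
concentrate.

\begin{proof}[Proof of Theorem \ref{T3}]
The condition is sufficient by Theorem \ref{T2}. Assume now that
$\Lambda(M_1,\cdot)<0$ on $I:=[0,\min\{M_1,M_2\}]$. Write
\[
D=D(s,m):=\partial_m\Lambda(s,m)=\frac{\beta s-\gamma m}{2\pi}-2,\qquad
D_+:=\max\{D,0\}.
\]
We first find $0<s\le M_1$ and $m\ge0$ such that
\begin{equation}\label{choice}
\Lambda(s,m)<0\qquad\text{and}\qquad M_2D_+=mD .
\end{equation}
Try $s=M_1$, with $m$ a maximum point of $\Lambda(M_1,\cdot)$ on $I$. If $D<0$ then
$m=0$, and if $D>0$ then $m=\min\{M_1,M_2\}$. So \eqref{choice} can fail only if $D>0$
and $m=M_1$. In that case $(\beta-\gamma)M_1>4\pi$, and we take instead
$s=m=4\pi/(\beta-\gamma)<M_1$. Then $D=0$ and
$\Lambda(s,s)=(s/M_1)^2\Lambda(M_1,M_1)<0$, as required.

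We may assume that $0\in\Omega$. For small $\eps>0$ let
\[
\rho_\eps:=\frac{s}{\pi\eps^2}\mathbf 1_{\{|x|<\eps\}}+\frac{M_1-s}{|\Omega|},\qquad
u_\eps:=G\rho_\eps,\qquad w_\eps:=\frac ms\,u_\eps .
\]
The logarithmic potential of the first term of $\rho_\eps$ is
\[
-\frac{s}{2\pi}\ln\max\{|x|,\eps\}+\frac{s}{4\pi}\bigl(1-|x|^2/\eps^2\bigr)_+ .
\]
By the maximum principle, $u_\eps=-\frac{s}{2\pi}\ln\max\{|x|,\eps\}+O(1)$ uniformly
in $\Omega$. With $\ell:=\ln(1/\eps)$ we find
\begin{gather*}
S(\rho_\eps)=2s\ell+O(1),\qquad
\|u_\eps\|^2=\int\rho_\eps u_\eps=\frac{s^2}{2\pi}\ell+O(1),\\
L(\beta u_\eps-\gamma w_\eps)=\ln\int\max\{|x|,\eps\}^{-2-D}\,dx+O(1)
=D_+\ell+o(\ell).
\end{gather*}
Therefore
\[
\lim_{\eps\to0}\frac{F(\rho_\eps,w_\eps)}{\ell}
=2s-\frac{\alpha s^2}{4\pi}+\frac{\gamma m^2}{4\pi}+M_2D_+
=\Lambda(s,m)-mD+M_2D_+ .
\]
This is negative by \eqref{choice}, so $F$ is unbounded from below.
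\end{proof}

\end{document}
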